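# Kronecker coefficients in time linear in the dimension ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda,\mu,\nu\vdash n$ and $R=f^\mu f^\nu/f^\lambda$. We give a classical randomized algorithm that computes the Kronecker coefficient $g(\lambda,\mu,\nu)$ exactly, with high probability, in time $(1+R)\,n^{O(1)}$. This proves a conjecture of Panova for randomized algorithms. It also shows that the quantum algorithm of Bravyi et al. and Larocca–Havlíček gives no superpolynomial speedup on any family of inputs. When $f^\nu\le n^k$ for fixed $k$, we give a deterministic algorithm running in time $n\log^{O(1)}n$, improving Panova's bound $O(n^{4k^2+1}\log n)$.

## 1. Introduction

Let $f^\lambda$ be the dimension of the Specht module $\mathbb S_\lambda$. The Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of $\mathbb S_\lambda$ in $\mathbb S_\mu\otimes\mathbb S_\nu$. Put
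$$R=\frac{f^\mu f^\nu}{f^\lambda},\qquad \operatorname{aft}(\nu)=n-\max(\nu_1,\nu_1').$$
Counting dimensions gives $g(\lambda,\mu,\nu)\le R$.

### Previous results

Computing $g$ is #P-hard for unary input, even when $\nu$ has two rows [LP]. It takes polynomial time when all three partitions have bounded length [CDW, PP]. See [CHPPW] for recent algorithms for related multiplicities with fixed parameters.

The quantum algorithm of [BCGHZ, LH] computes $g$ with bounded error using $O(n^4R^2)$ gates. Larocca and Havlíček conjectured that no classical randomized algorithm runs in polynomial time when $f^\nu\le n^k$. Panova refuted this with a deterministic algorithm running in time $O_k(n^{4k^2+1}\log n)$ [Pan, Theorem 1.1].

However, $R$ can be polynomial while all three dimensions are superpolynomial. Three problems were left, and to my knowledge they have remained open.

1. Panova conjectured that $g$ can always be computed classically in time $O(R\operatorname{poly}(n))$ [Pan, Conjecture 1.3].
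2. The revised version of [LH] records the general form of their conjecture: no randomized polynomial-time algorithm computes $g$ under the promise $R\le\operatorname{poly}(n)$.
3. It also asks whether classical time $O(n^{2k+4})$ is possible when $f^\nu\le n^k$ [LH, Question 1].

### New results

**Theorem A.** *There are an absolute constant $C$ and a classical randomized algorithm that, given any $\lambda,\mu,\nu\vdash n$, runs in time $O((1+R)\,n^C)$ and outputs $g(\lambda,\mu,\nu)$ with probability at least $1-2^{-n}$.*

Since $g=0$ when $R<1$, this proves the first conjecture for randomized algorithms and refutes the second. The algorithm is Monte Carlo, like the quantum algorithm, and I do not obtain a deterministic version. The constant $C$ is large and has not been optimized.

Under the hypothesis of Panova's theorem, we reduce her exponent $4k^2+1$ to $1$ deterministically. This answers the third question.

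**Theorem B.** *If $\operatorname{aft}(\nu)=a$, then $g(\lambda,\mu,\nu)$ can be computed deterministically in time $e^{O(\sqrt a)}\,n\log^{O(1)}n$. In particular, if $f^\nu\le n^k$, the time is $O_k(n\log^{O(1)}n)$, with an absolute exponent of $\log n$.*

Theorem A rests on a new dimension inequality. Call $\mu\vdash n$ *$\varepsilon$-flat* if $\mu_1,\mu_1'\le\varepsilon n$. Let $N(\mu)$ be the number of partitions contained in $\mu$.

**Theorem C.** *For every $P>0$ there is $\varepsilon\in(0,1)$ such that, if $\mu,\nu\vdash n$ are $\varepsilon$-flat and $g(\lambda,\mu,\nu)>0$, then*
$$\frac{f^\mu f^\nu}{f^\lambda}\ \ge\ (n+1)^{-1/\varepsilon}\,\big(N(\mu)N(\nu)\big)^P .$$

### Method

A determinant computes $g$ in time $(N(\mu)N(\nu))^3\operatorname{poly}(n)$. By Theorem C, this is fast enough when both shapes are flat.

If a shape is not flat, we split off its long rows and columns at a gap in their lengths. The resulting signed expansion increases the total dimension by only a constant factor, and $O(\log n)$ such steps suffice. Terms of dimension below $f^\lambda$ cannot contain $\mathbb S_\lambda$. So only $R\operatorname{poly}(n)$ terms matter, and we find them by sampling tableaux.

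Signed reductions to Littlewood–Richardson coefficients are classical and also underlie [Pan]. Finding the heavy outcomes of a quantum distribution with the help of tableau sampling was used for $SU(2)$ in [HST].

## 2. Notation and standard facts

Logarithms are natural. Time is measured on a random-access machine with logarithmic cost. A *line* of a diagram is a row or a column. For vectors, write $b!=\prod_i b_i!$ and $x^b=\prod_i x_i^{b_i}$.

We use the ring $\Lambda$ of symmetric functions as in [Mac], with Kronecker product $*$. Write $\phi\le\psi$ if $\psi-\phi$ is Schur positive. For $\phi$ homogeneous of degree $n$, put
$$\dim\phi=\langle\phi,p_1^n\rangle,\qquad \operatorname{ex}\phi=\dim\phi/n!.$$
Then $\operatorname{ex}$ is multiplicative, $\dim(\phi*\psi)=\dim\phi\,\dim\psi$, and $1/\operatorname{ex}s_\kappa$ is the product $H(\kappa)$ of the hook lengths. Restriction and induction give
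$$s_\kappa\le s_\alpha s_\beta\quad\Longrightarrow\quad f^\alpha f^\beta\le f^\kappa\ \text{ and }\ \operatorname{ex}s_\kappa\le\operatorname{ex}s_\alpha\operatorname{ex}s_\beta. \tag{1}$$

**Littlewood's identity** [Mac, I.7]. For homogeneous $\phi,\psi$,
$$s_\alpha*(\phi\psi)=\sum_{|\xi|=\deg\phi,\ |\sigma|=\deg\psi}c^\alpha_{\xi\sigma}\,(s_\xi*\phi)(s_\sigma*\psi). \tag{2}$$
Also $s_\xi*h_{|\xi|}=s_\xi$ and $s_\xi*e_{|\xi|}=s_{\xi'}$.

**Bernstein operators** [Mac, I.5, Example 29]. The operators $S_a=\sum_{j\ge0}(-1)^jh_{a+j}e_j^\perp$ satisfy $S_{a_1}\cdots S_{a_p}1=\det[h_{a_i-i+j}]$. Thus $S_a$ adds a first row to a Schur function. Its conjugate $S_a'=\sum_{j\ge0}(-1)^je_{a+j}h_j^\perp$ adds a first column.

**Skewing by a row** [OO, Theorems 8.1 and 11.1]. We have
$$\frac{\operatorname{ex}(h_v^\perp s_\sigma)}{\operatorname{ex}s_\sigma}=\sum_{i_1\le\dots\le i_v}(\sigma_{i_1}-v+1)\cdots(\sigma_{i_{v-1}}-1)\,\sigma_{i_v}.$$
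Read from right to left, the factors start nonnegative and drop by at most one at each step. So every nonzero summand has only positive factors, and
$$\operatorname{ex}(h_v^\perp s_\sigma)\le h_v(\sigma_1,\sigma_2,\dots)\operatorname{ex}s_\sigma. \tag{3}$$

**Dual equivalence** [Whi, Hai]. Map each standard tableau of a skew shape $\Theta$ to the Robinson–Schensted recording tableau of its row reading word. Exactly $\langle s_\Theta,s_\kappa\rangle$ recording tableaux of shape $\kappa$ occur, and each has exactly $f^\kappa$ preimages.

**Grouping.** Numbers in $(0,\varepsilon]$ with sum $1$, where $\varepsilon\le1$, can be divided into groups with sums in $[\varepsilon,3\varepsilon)$. To do so, close a group as soon as its sum reaches $\varepsilon$, and add any leftover to the last group.

## 3. Tensor products of flat shapes

A *block of scale $L$* is a partition $b=(b_1,\dots,b_r)$ with $1\le r<4L$ and $L<b_i<4L$ for all $i$. Define its *energy* by
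$$E(b)=\sum_{i,k=1}^r\log\frac1{\delta_{ik}},\qquad \delta_{ik}=\frac{|b_i-b_k|+r}{20L}.$$
Since $\delta_{ik}<7/20<1/e$, we have
$$\max\{r^2,\ r\log(20L/r)\}\le E(b)\le r^2\log(20L/r). \tag{4}$$

**Lemma 1.** *Every $\mu\vdash n$ can be reduced to the empty diagram by steps that each delete some top rows or some leftmost columns, so that the lengths deleted in each step form a block. Moreover, the steps can be chosen so that the total energy $E(\mu)$ of the blocks satisfies*
$$V(\mu):=\frac{H(\mu)}{\prod_b b!}\le e^{258E(\mu)},\qquad N(\mu)\le e^{2E(\mu)}.$$

*Proof.* Let $L$ decrease through the powers of $2$, starting above $n$ and ending at $1/2$. At the start of scale $L$, all lines of the current diagram are shorter than $4L$. Choose a real $T\in[L,2L)$ and delete all rows longer than $T$. Then do the same for columns, with a new $T$.

All lines are now shorter than $2L$, so the process can continue, and it ends with the empty diagram. Each nonempty step gives a block of scale $L$. No step changes the hook lengths of the remaining cells.

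Consider a step that deletes a block $b$ of $r$ rows from a diagram $\kappa$. Column steps are symmetric. The product of the hook lengths in row $i$ is
$$\kappa_i!\prod_{k>i}\frac{\kappa_i+k-i}{\kappa_i-\kappa_k+k-i}.$$
For $i<k\le r$, the fraction is at most $\delta_{ik}^{-1}\cdot r/(k-i)$. These pairs therefore contribute at most $E(b)+r\log(r^r/r!)\le2E(b)$ to $\log V(\mu)$.

A pair with $i\le r<k$ contributes at most $\kappa_k/(\kappa_i-\kappa_k)$. For uniformly random $T$, a given pair is of this kind with probability at most $(\kappa_i-\kappa_k)/L$, and only if $\kappa_i>L$. So the expected total contribution of such pairs is at most $(|\kappa|/L)^2$. Choose $T$ so that this bound holds.

Let $r_s$ be the number of lines deleted at scale $2^s$. During that scale, $|\kappa|/2^s\le4\sum_{j\ge0}2^{-j}r_{s-j}$. By Cauchy–Schwarz and (4), the pairs of the second kind contribute in total at most
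$$2\sum_s 32\sum_{j\ge0}2^{-j}r_{s-j}^2\le128\sum_s r_s^2\le256E(\mu).$$
This proves the bound on $V(\mu)$.

A subdiagram of $\mu$ is determined by its intersections with the blocks. For one block there are at most $\binom{b_1+r}{r}\le(8eL/r)^r\le e^{2E(b)}$ possibilities. ∎

The next lemma says that splitting a block into many parts costs an arbitrarily large multiple of its energy.

**Lemma 2.** *For every $A>0$ there is $\eta\in(0,1)$ with the following property. Let $b$ be a block, let $(\theta_j)$ be a probability vector with entries in $(0,\eta]$, and let $\kappa^j$ be partitions, possibly empty, with $\langle h_b,\prod_js_{\kappa^j}\rangle>0$. Then*
$$W:=b!\prod_j\theta_j^{|\kappa^j|}\operatorname{ex}s_{\kappa^j}\le e^{-AE(b)}.$$

*Proof.* Write $E=E(b)$, $m=|b|$ and $k_j=|\kappa^j|$. Put $Q=432(A+1)$. We take $Y$ sufficiently large in terms of $Q$, and then $\eta\le1/Q$ sufficiently small in terms of $A$ and $Y$.

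**Case 1: $L\le Yr$.** We have $\operatorname{ex}s_{\kappa^j}\le (k_j!)^{-1/2}$, and $\prod_j\theta_j^{k_j}/k_j!\le1/m!$ by the multinomial theorem. Since $m\ge rL$,
$$W\le(4L)^m\eta^{m/2}(m!)^{-1/2}\le(16eL^2\eta/m)^{m/2}\le(16eY\eta)^{m/2}.$$
As $r^2\le4m$, (4) gives $E\le4m\log(20Y)$. So it suffices to have $16eY\eta\le(20Y)^{-8A}$.

**Case 2: $L>Yr$.** We may merge two indices as follows. Replace $\theta_1,\theta_2$ by their sum, and replace $s_{\kappa^1}s_{\kappa^2}$ by a constituent that keeps the scalar product positive. By (1) and the binomial theorem, $W$ does not decrease. After grouping, we may thus assume $1/Q\le\theta_j<3/Q$ for all $j$. There are then at least $Q/3$ indices.

By hypothesis, $x^b$ is a product of monomials $x^{w^j}$ occurring in $s_{\kappa^j}(x_1,\dots,x_r)$. Hence $\kappa^j$ has at most $r$ rows and dominates $w^j$. Since $b$ is decreasing, $b^b\le\prod_jb^{\kappa^j}$. Therefore
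$$W\le\frac{b!\,e^m}{b^b}\prod_jJ_j,\qquad J_j=e^{-\theta_jm}(\theta_jb)^{\kappa^j}\operatorname{ex}s_{\kappa^j}. \tag{5}$$
The inequality $a!\le e\sqrt a\,(a/e)^a$ and (4) bound the first factor by
$$(40L)^{r/2}=(20L/r)^{r/2}(2r)^{r/2}\le e^E.$$
It remains to show that $J_j\le e^{-E/144}$, for then (5) gives $W\le e^{E-QE/432}=e^{-AE}$.

Frobenius's formula says that
$$\operatorname{ex}s_{\kappa^j}=[x^{\kappa^j}]\ e^{x_1+\dots+x_r}\prod_{i<k}(1-x_k/x_i).$$
Apply Cauchy's integral formula on the torus $x_i=\theta_jb_ie^{\sqrt{-1}\,\varphi_i}$, $|\varphi_i|\le\pi$. Put $u_{ik}=1-b_k/b_i$ and $\zeta=(r/L)^{1/4}\le Y^{-1/4}$. On the torus, for $i<k$,
$$|1-x_k/x_i|\le u_{ik}+|\varphi_i|+|\varphi_k|\le(u_{ik}+\zeta)\,e^{(|\varphi_i|+|\varphi_k|)/\zeta}.$$
We also have
$$\theta_jb_i(1-\cos\varphi)\ge\frac{L\varphi^2}{5Q},\qquad \frac{r|\varphi|}{\zeta}\le\frac{L\varphi^2}{10Q}+3Qr\zeta^2,$$
the second by the AM–GM inequality. Since $\frac1{2\pi}\int_{\mathbb R}e^{-L\varphi^2/(10Q)}d\varphi\le\sqrt{Q/L}$, it follows that
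$$J_j\le e^{3Q\zeta^2r^2}\,(Q/L)^{r/2}\prod_{i<k}(u_{ik}+\zeta). \tag{6}$$

Now $u_{ik}\le3/4$, and both $u_{ik}$ and $\zeta^4$ are at most $20\delta_{ik}$. For large $Y$ this gives
$$u_{ik}+\zeta\le\min\{4/5,\ 5\delta_{ik}^{1/4}\}.$$
Because $5(4/5)^8<1$, we get $(u_{ik}+\zeta)^9\le\delta_{ik}^{1/4}$, that is, $u_{ik}+\zeta\le(\delta_{ik}\delta_{ki})^{1/72}$.

For large $Y$ we also have $3Q\zeta^2\le1/144$ and, as $L>Y$,
$$(Q/L)^{1/2}\le(20L)^{-1/72}\le\delta_{ii}^{1/72}.$$
So (6) gives $J_j\le e^{r^2/144-E/72}\le e^{-E/144}$. ∎

**Proof of Theorem C.** Take $A=516+4P$ in Lemma 2, and put $\varepsilon=\eta/3$. Decompose $\mu$ and $\nu$ by Lemma 1. By symmetry, assume $E(\nu)\le E(\mu)$.

Put $\psi_b=h_b$ for a block of rows and $\psi_b=e_b$ for a block of columns. By Pieri's rule, $s_\nu$ is at most the product of the $\psi_b$ over its blocks, and likewise for $s_\mu$.

Apply this to $\nu$ and use (2). We obtain partitions $\alpha^j$, whose sizes are the lengths of the lines deleted from $\nu$, such that $s_\mu\le\prod_js_{\alpha^j}$, and such that $s_\lambda$ occurs in the same product with some factors conjugated. Thus
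$$f^\lambda\le\frac{n!}{\prod_j|\alpha^j|!}\prod_jf^{\alpha^j}=V(\nu)f^\nu\prod_jf^{\alpha^j}. \tag{7}$$

Each $|\alpha^j|$ is at most $\varepsilon n$. Merge factors as in Lemma 2, keeping $s_\mu\le\prod_js_{\alpha^j}$. By (1), the right side of (7) does not decrease. We may therefore assume that $n_j=|\alpha^j|$ satisfies $\theta_j:=n_j/n\in[\varepsilon,\eta)$.

There are now at most $1/\varepsilon$ indices. The multinomial distribution with parameters $n,(\theta_j)$ has at most $(n+1)^{1/\varepsilon}$ outcomes, and $(n_j)$ is a most likely one. Hence
$$\prod_jf^{\alpha^j}\le(n+1)^{1/\varepsilon}\,n!\prod_j\theta_j^{n_j}\operatorname{ex}s_{\alpha^j}. \tag{8}$$

Let $b$ now range over the blocks of $\mu$, so that $\langle\prod_b\psi_b,\prod_js_{\alpha^j}\rangle>0$. The coproduct of $\Lambda$ is a ring homomorphism adjoint to the product. Hence there are partitions $\kappa^{b,j}$ with
$$s_{\alpha^j}\le\prod_bs_{\kappa^{b,j}}\ \text{ for all }j,\qquad\Big\langle\psi_b,\prod_js_{\kappa^{b,j}}\Big\rangle>0\ \text{ for all }b.$$
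Apply (1), and then Lemma 2 to each block, conjugating for blocks of columns. This gives
$$n!\prod_j\theta_j^{n_j}\operatorname{ex}s_{\alpha^j}\le n!\prod_b\frac{e^{-AE(b)}}{b!}=V(\mu)f^\mu e^{-AE(\mu)}.$$
With (7), (8) and Lemma 1, we conclude that
$$\frac{f^\lambda}{f^\mu f^\nu}\le(n+1)^{1/\varepsilon}e^{-4PE(\mu)}\le(n+1)^{1/\varepsilon}\big(N(\mu)N(\nu)\big)^{-P}.\qquad∎$$

## 4. Two signed expansions

In this section, terms of a sum may repeat. The *Durfee size* of a partition is the length of its main diagonal.

**Lemma 3.** *For each $\varepsilon\in(0,1)$ there are constants $D,K,t_0>1$ with the following property. If $\beta\vdash t$, $t\ge t_0$, and $\beta$ is not $\varepsilon$-flat, then one can compute in time $\operatorname{poly}(t)$ an identity*
$$s_\beta=\sum_i\pm\,s_{\tau_i}s_{\Theta_i}\qquad\text{with}\qquad\sum_i\dim(s_{\tau_i}s_{\Theta_i})\le Kf^\beta.$$
*Here each $\tau_i$ is a partition of Durfee size at most $D$, and each $\Theta_i$ is a skew shape of size at most $(1-\varepsilon)t$.*

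*Proof.* Put $D=\lceil4/\varepsilon\rceil$, $\delta=\varepsilon/(8D+8)$ and $t_0=D/\delta$. At most $D$ lines of $\beta$ are longer than $\varepsilon t/2$. So some interval $(\ell,\ell+4\delta t]\subseteq(\varepsilon t/2,\varepsilon t]$ contains no line length.

Suppose $p$ rows and $q$ columns are longer than $\ell$. Then $p+q\le D\le\delta t$. Deleting them leaves a partition $\rho$ with $|\rho|\le(1-\varepsilon)t$, all of whose lines have length at most $\ell$. Put $M=\ell+\delta t$ and $L=\ell+3\delta t$. Then
$$\beta_i-q\ge L\ \ (i\le p),\qquad\beta_j'-p\ge L\ \ (j\le q),\qquad M/L\le1-2\delta.$$

*The identity.* We have $s_\beta=S_{\beta_1}\cdots S_{\beta_p}S'_{\beta_1'-p}\cdots S'_{\beta_q'-p}\,s_\rho$. The Leibniz rule for $e_j^\perp$ gives
$$S_a(\phi\psi)=\sum_{u\ge0}(-1)^u(S_{a+u}\phi)(e_u^\perp\psi),$$
and similarly for $S_a'$. Therefore
$$s_\beta=\sum_{u\in\mathbb N^p,\ v\in\mathbb N^q}(-1)^{|u|+|v|}\,T_{u,v}\cdot(e_uh_v)^\perp s_\rho, \tag{9}$$
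where
$$T_{u,v}=S_{\beta_1+u_1}\cdots S_{\beta_p+u_p}S'_{\beta'_1-p+v_1}\cdots S'_{\beta'_q-p+v_q}1.$$
Only terms with $m:=|u|+|v|\le t$ are nonzero.

*The first factor.* Put $x_i=\beta_i+u_i-i$ and $y_j=\beta_j'+v_j-j$. Sorting the rows of the Jacobi–Trudi determinants shows that $T_{u,v}$ is $0$ or $\pm s_\tau$. Here $\tau$ contains the $p\times q$ rectangle but not the cell $(p+1,q+1)$, and
$$\{\tau_i-i\}_{i\le p}=\{x_i\},\qquad\{\tau'_j-j\}_{j\le q}=\{y_j\}.$$
In particular, $\tau$ has Durfee size at most $D$. The hook length formula gives
$$|\operatorname{ex}T_{u,v}|=\frac{\prod_{i<k}|x_i-x_k|\ \prod_{j<k}|y_j-y_k|}{\prod_i(x_i+p-q)!\ \prod_j(y_j+q-p)!\ \prod_{i,j}(x_i+y_j+1)}.$$
Compare this with the case $u=v=0$. Each factor of the numerator grows by a factor of at most $1+m$, and the denominator grows by a factor of at least $L^m$. Thus
$$|\operatorname{ex}T_{u,v}|\le(1+m)^{D^2}L^{-m}\operatorname{ex}T_{0,0}. \tag{10}$$

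The diagram $\tau^0$ of $T_{0,0}$ consists of the first $p$ rows and $q$ columns of $\beta$. For $i\le p$, the hook length of $(i,q+j)$ in $\beta$ exceeds that in $\tau^0$ by $\rho_j'$. If $\rho'_j>0$, the hook length in $\tau^0$ is at least $L-\ell\ge\delta t$. The symmetric statement holds for columns, and all other hooks of $\beta$ are hooks of $\tau^0$ or of $\rho$. Hence
$$\operatorname{ex}T_{0,0}\operatorname{ex}s_\rho\le e^{D/\delta}\operatorname{ex}s_\beta. \tag{11}$$

*The second factor.* For every $\sigma\subseteq\rho$,
$$h_k(\sigma_1,\sigma_2,\dots)\le M^k\prod_i(1-\sigma_i/M)^{-1}\le M^ke^{|\sigma|/(M-\ell)}\le M^ke^{1/\delta}.$$
The same holds for $\sigma'$. Applying (3) or its conjugate $p+q$ times gives
$$\operatorname{ex}\big((e_uh_v)^\perp s_\rho\big)\le e^{D/\delta}M^m\operatorname{ex}s_\rho. \tag{12}$$

By (10)–(12), the absolute values of the dimensions of the terms in (9) sum to at most $Kf^\beta$, where
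$$K=e^{2D/\delta}\sum_{m\ge0}(1+m)^{D^2+D}(1-2\delta)^m<\infty.$$

Finally, expand each $e_uh_v$ into Schur functions $s_\sigma$ by Pieri's rule, and use $s_\sigma^\perp s_\rho=s_{\rho/\sigma}$. This preserves the total dimension. There are at most $D$ Pieri steps, and all shapes that arise have Durfee size at most $D$. There are only $\operatorname{poly}(t)$ such shapes, so the number of terms and the running time are polynomial. ∎

**Lemma 4.** *Fix $D$. If $\tau\vdash t$ has Durfee size at most $D$, one can compute in time $\operatorname{poly}(t)$ an identity $s_\tau=\sum_i\pm\psi_i$ with $\sum_i\dim\psi_i\le\operatorname{poly}(t)f^\tau$. Each $\psi_i$ is a product of at most $2D$ functions $h_k$ or $e_k$.*

*Proof.* Assume $t\ge1$, and write $\tau=(a_1,a_2,\dots\mid b_1,b_2,\dots)$ in Frobenius notation. Giambelli's formula is $s_\tau=\det[s_{(a_i|b_j)}]$. Expand each entry by
$$s_{(a|b)}=\sum_{k=0}^b(-1)^kh_{a+1+k}\,e_{b-k}$$
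if $a\ge b$, and by the conjugate formula otherwise. Every term of this expansion has $\operatorname{ex}$ at most $1/(a!\,b!)$.

We get at most $D!\,t^D$ products, each with $\operatorname{ex}$ at most $1/\prod_ia_i!\,b_i!$. On the other hand,
$$\operatorname{ex}s_\tau=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_ia_i!\,b_i!\ \prod_{i,j}(a_i+b_j+1)}\ge\frac{t^{-D^2}}{\prod_ia_i!\,b_i!}.\qquad∎$$

## 5. Subroutines

All shapes in this section have at most $n$ cells. A failure probability is *negligible* if, for any prescribed constant $c$, it can be made at most $2^{-cn^2}$ within the stated form of time bound.

Let $\Psi=\sum_i\Psi_i$ be a sum, with repetitions, of Schur functions or of tensors $s_\xi\otimes s_\sigma$. Such a tensor has dimension $f^\xi f^\sigma$. To *list $\Psi$ at level $w\ge1$* means to output, with their multiplicities, the terms with $\dim\Psi_i\ge\dim\Psi/w$. There are at most $w$ of them. We always have $\dim\Psi\le n!$ below, so we may assume $w\le n!$.

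**Lemma 5.** *Each of the following can be listed at level $w$ in time $w\operatorname{poly}(n)$, with negligible failure probability:*

(a) *a skew Schur function $s_\Theta$;*

(b) *a product $s_\pi s_\gamma$ of degree at most $n$;*

(c) *a restriction $\sum_{|\xi|=k}\sum_\sigma c^\alpha_{\xi\sigma}\,s_\xi\otimes s_\sigma$.*

*Proof.* The number $f^\Theta$ is computable in polynomial time, by applying $\operatorname{ex}$ to the Jacobi–Trudi determinant. So we can sample a uniform standard tableau of shape $\Theta$: put the largest entry in corner $z$ with probability $f^{\Theta\setminus z}/f^\Theta$, and recurse. Implementing this with fair coins adds negligible error.

(a) Label each sample by its recording tableau. By dual equivalence, there are $\langle s_\Theta,s_\kappa\rangle$ labels of shape $\kappa$, and each has probability $f^\kappa/f^\Theta$. After $\lceil w\rceil m$ samples, every label of probability at least $1/w$ has appeared, except with probability at most $we^{-m}$. Take $m$ to be a large multiple of $n^2$. Remove duplicate labels by sorting, and output the shapes of those with $f^\kappa\ge f^\Theta/w$.

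(b) A product is the skew Schur function of a disconnected shape, so (a) applies.

(c) Sample a standard tableau of shape $\alpha$. Label it by the shape $\xi$ of its first $k$ entries and the recording tableau of the rest. There are $c^\alpha_{\xi\sigma}$ labels with shapes $(\xi,\sigma)$, each of probability $f^\xi f^\sigma/f^\alpha$. Continue as in (a). ∎

### Pruning

A *term* is a homogeneous expression built from skew Schur functions by ordinary and Kronecker products. It is Schur positive, and its dimension is computable in polynomial time.

Fix a threshold $F>0$, and define the *weight* of a term by $w(\Phi)=\dim\Phi/F$. A term of weight less than $1$ contains no $s_\gamma$ with $f^\gamma\ge F$. We work with signed lists of terms and always discard terms of weight less than $1$. The *total weight* of a list is the sum of its weights, ignoring signs.

A *positive step* expands one subexpression of a term $\Phi$ using a sum $\Psi=\sum_i\Psi_i$ from Lemma 5. In case (c), this is done through (2). The result is $\Phi=\sum_i\Phi_i$ with
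$$\dim\Phi_i/\dim\Phi=\dim\Psi_i/\dim\Psi.$$
So the $\Phi_i$ of weight at least $1$ are found by listing $\Psi$ at level $w(\Phi)$. This proves the following principle.

> **(P)** Applying one positive step to every term in a list of total weight $W$ takes time $W\operatorname{poly}(n)$. It does not increase the total weight. Except with negligible probability, it preserves the coefficient in the signed sum of every $s_\gamma$ with $f^\gamma\ge F$.

**Lemma 6.** *Fix $D$. If $\tau$ has Durfee size at most $D$, then $s_\xi*s_\tau$ can be listed at level $w$ in time $w\operatorname{poly}(n)$, with negligible failure probability.*

*Proof.* Use the threshold $F=f^\xi f^\tau/w$. Lemma 4 writes $s_\xi*s_\tau$ as a signed list of terms $s_\xi*\psi_i$ of total weight at most $w\operatorname{poly}(n)$.

At most $2D$ steps of type (c) turn these into ordinary products of Schur functions. At most $2D$ steps of type (b) then turn them into single Schur functions. Now collect equal terms, cancelling opposite signs. By (P), the result gives the exact multiplicity of every $s_\gamma$ with $f^\gamma\ge F$. ∎

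From now on, we also allow the expansion in Lemma 6 as a positive step, and (P) remains valid. The cancellation happens inside the subroutine. Thus the polynomial loss in Lemma 4 affects the cost of a step, but does not accumulate in the total weight.

**Lemma 7.** *Let $|\alpha|=|\beta|$ and $|\pi|+|\alpha|=|\lambda|=n$. Then $\langle s_\lambda,s_\pi(s_\alpha*s_\beta)\rangle$ can be computed deterministically in time $(N(\alpha)N(\beta))^3\operatorname{poly}(n)$.*

*Proof.* Let $\Gamma:\Lambda\to\Lambda\otimes\Lambda$ be the ring homomorphism with $p_r\mapsto p_r\otimes p_r$. It is adjoint to $*$. So we want the coefficient of $s_\alpha\otimes s_\beta$ in
$$\Gamma(s_{\lambda/\pi})=\det\big[\Gamma(h_{\lambda_i-\pi_j-i+j})\big].$$

The $s_\sigma$ with $\sigma\not\subseteq\alpha$ span an ideal $I_\alpha$. Work in the commutative ring $\Lambda/I_\alpha\otimes\Lambda/I_\beta$, which has rank $N(\alpha)N(\beta)$. Represent its elements by their multiplication matrices in the Schur basis.

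The Murnaghan–Nakayama rule gives the matrix of $\Gamma(p_r)$. Newton's identity $rh_r=\sum_{i=1}^rp_ih_{r-i}$ then gives $\Gamma(h_r)$ for $r\le n$. Berkowitz's division-free algorithm [Ber] evaluates the determinant in $\operatorname{poly}(n)$ ring operations.

To control bit lengths, do this modulo each of the first $n$ primes greater than $n$. The answer lies between $0$ and $\dim(s_\pi(s_\alpha*s_\beta))\le n!$, so the Chinese remainder theorem recovers it. ∎

## 6. Proof of Theorem A

Fix $\varepsilon$ from Theorem C with $P=3$, and then $D,K,t_0$ from Lemma 3. These are absolute constants. If $R<1$, output $0$. Otherwise use the threshold $F=f^\lambda$.

We maintain a signed list of terms
$$\Phi=s_\pi\,(s_\alpha*s_\beta),\qquad|\alpha|=|\beta|=t,\quad|\pi|=n-t,$$
such that the coefficient of $s_\lambda$ in the signed sum is $g(\lambda,\mu,\nu)$. Initially the list is the single term $s_\mu*s_\nu$, of weight $R$. Call a term *terminal* if $t<t_0$, or if both $\alpha$ and $\beta$ are $\varepsilon$-flat.

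**Reduction.** In one round, process every nonterminal term as follows. After swapping $\alpha$ and $\beta$ if necessary, $\beta$ is not $\varepsilon$-flat.

1. Expand $s_\beta$ by Lemma 3. This gives terms $\pm s_\pi\big(s_\alpha*(s_\tau s_\Theta)\big)$.
2. Expand $s_\Theta$ by Lemma 5(a). This gives terms $\pm s_\pi\big(s_\alpha*(s_\tau s_{\hat\beta})\big)$.
3. Apply (2) and Lemma 5(c). This gives terms $\pm s_\pi(s_\xi*s_\tau)(s_{\hat\alpha}*s_{\hat\beta})$.
4. Expand $s_\xi*s_\tau$ by Lemma 6. This gives terms $\pm s_\pi s_\gamma(s_{\hat\alpha}*s_{\hat\beta})$.
5. Expand $s_\pi s_\gamma$ by Lemma 5(b). This gives terms $\pm s_{\hat\pi}(s_{\hat\alpha}*s_{\hat\beta})$.

Step 1 multiplies the total weight by at most $K$. The other four are positive steps. By (P), a round on a list of total weight $W$ takes time $W\operatorname{poly}(n)$, leaves total weight at most $KW$, and preserves the coefficient of $s_\lambda$.

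Each new term has $|\hat\beta|\le(1-\varepsilon)t$. After $J=\lceil\varepsilon^{-1}\log n\rceil$ rounds, all terms are therefore terminal. The total weight never exceeds
$$K^JR\le Kn^{(\log K)/\varepsilon}R.$$
So the reduction takes time $R\operatorname{poly}(n)$.

**Evaluation.** We show that $\langle s_\lambda,\Phi\rangle$ can be computed in time $w(\Phi)\operatorname{poly}(n)$ for each terminal term $\Phi$ on the list. If $t<t_0$, this follows from Lemma 7 and $w(\Phi)\ge1$.

Otherwise $\alpha$ and $\beta$ are $\varepsilon$-flat. Suppose $\langle s_\lambda,\Phi\rangle>0$. Then $s_\lambda\le s_\pi s_\gamma$ for some $\gamma$ with $g(\gamma,\alpha,\beta)>0$. By Theorem C,
$$w(\Phi)=\frac{\binom ntf^\pi f^\alpha f^\beta}{f^\lambda}\ \ge\ \frac{f^\alpha f^\beta}{f^\gamma}\ \ge\ (n+1)^{-1/\varepsilon}\big(N(\alpha)N(\beta)\big)^3.$$

Compute $N(\alpha)$ and $N(\beta)$ in polynomial time, by dynamic programming over the rows. If $(N(\alpha)N(\beta))^3>(n+1)^{1/\varepsilon}w(\Phi)$, the coefficient is $0$ by the inequality above. If not, Lemma 7 computes it in time $w(\Phi)\operatorname{poly}(n)$.

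Output the signed sum of these coefficients. The total time is $R\operatorname{poly}(n)$.

Since $R\le n!$, there are at most $n!\operatorname{poly}(n)$ randomized calls, each with negligible failure probability. A union bound makes the total failure probability at most $2^{-n}$. Aborting when the time bound is exceeded makes that bound hold on every run. ∎

## 7. Proof of Theorem B

Conjugating $\mu$ and $\nu$ if necessary, assume $\nu=(n-a,\bar\nu)$ with $\bar\nu\vdash a$. The case $a=0$ is trivial, so let $a\ge1$.

We have $s_\nu=S_{n-a}s_{\bar\nu}=\sum_j(-1)^jh_{n-a+j}\,s_{\bar\nu/(1^j)}$. With $\Gamma$ as in Lemma 7, identity (2) gives
$$g(\lambda,\mu,\nu)=\Big\langle Z,\ \sum_{j=0}^a(-1)^j\,\Gamma(s_{\bar\nu/(1^j)})\Big\rangle,\qquad Z=\sum_\pi s_{\lambda/\pi}\otimes s_{\mu/\pi}. \tag{13}$$
Only the image of $Z$ in $\mathcal R=(\Lambda/\Lambda_{>a})\otimes(\Lambda/\Lambda_{>a})$ matters. The ideal $\mathfrak m\subset\mathcal R$ of elements with zero constant term satisfies $\mathfrak m^{2a+1}=0$.

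Let $X=\{\lambda_i+n-i\}_{i=1}^n$ and $Y=\{\mu_i+n-i\}_{i=1}^n$. The Jacobi–Trudi and Cauchy–Binet formulas give
$$Z=\det[G_{xy}]_{x\in X,\,y\in Y},\qquad G_{xy}=\sum_{m\ge0}h_{x-m}\otimes h_{y-m}.$$
In $\mathcal R$, this sum has at most $a+1$ nonzero terms, and it vanishes if $|x-y|>a$. Its constant term is $1$ if $x=y$, and $0$ otherwise.

If $|X\setminus Y|>2a$, then more than $2a$ rows have all their entries in $\mathfrak m$, so $Z=0$ in $\mathcal R$.

Otherwise, move the rows and columns not indexed by $X\cap Y$ to the end, recording the sign. The result is a band matrix of half-width at most $a$, bordered by at most $2a$ rows and columns. The band part is the identity modulo $\mathfrak m$.

Perform Gaussian elimination along the diagonal of the band part. Every pivot lies in $1+\mathfrak m$, so a geometric series inverts it in $O(a)$ ring operations. Elimination preserves the band and the border, so each pivot costs $O(a^2)$ operations. Berkowitz's algorithm evaluates the remaining determinant, which has size at most $2a$. Thus $Z$ is found in $n\operatorname{poly}(a)$ ring operations.

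We have $g(\lambda,\mu,\nu)\le f^\nu\le n^a$. It therefore suffices to compute modulo the first $a$ primes greater than $n$. These have size $O(n\log n)$, and a sieve finds them in time $n\log^{O(1)}n$.

Modulo such a prime, $\mathcal R$ is a truncated polynomial ring in the power sums, of dimension $e^{O(\sqrt a)}$. A ring operation costs $e^{O(\sqrt a)}\log^{O(1)}n$. The second argument in (13) is computed in the same ring by Jacobi–Trudi, and the scalar product is diagonal in the power-sum basis. This proves the first claim.

Finally, suppose $f^\nu\le n^k$ for a fixed positive integer $k$. We show that $a\le2k$ once $n$ is large in terms of $k$. Note that $\nu_1\ge\sqrt n$.

If $a\ge j:=2k+1$, then $\nu$ contains a diagram consisting of its first row and $j$ further cells. That diagram has at least $\binom{\nu_1}{j}$ standard tableaux: start the first row with $1,\dots,j$, and choose any $j$ of the other entries for the lower cells. Hence $f^\nu\ge(\sqrt n/j)^j>n^k$ for large $n$, a contradiction. So $a$ is bounded in terms of $k$, and the second claim follows. ∎
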